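\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Drift and joint minimal displacement\\ without pivotal times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujiwara and Tanaka proved that, for weakly acylindrical actions on Gromov-hyperbolic spaces, random walks escape at a speed at least a uniform multiple of the joint minimal displacement, outside an event of exponentially small probability. We give a short, self-contained proof. The pivotal time technique is replaced by a single union bound, and the Schottky set consists of sixteen conjugates of one isometry.

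The resulting constants are explicit and do not depend on the hyperbolicity constant.
\end{abstract}

\section{Introduction}

Consider a Gromov-hyperbolic space $(X,d)$ and a probability measure $\mu$ on $\Isom(X)$ with countable support. The $\mu$-{\bf random walk} is the process $w_n:=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$. When $\E d(x,w_1x)<+\infty$, its {\bf drift} is
\[
\ell(\mu):=\lim_{n\to+\infty}\frac1n\E d(x,w_nx),
\]
a number independent of $x\in X$. A natural quantity to compare it with is the {\bf joint minimal displacement} \cite{BF} of a finite set $U$ of isometries,
\[
L(U):=\inf_{x\in X}\max_{u\in U}d(x,ux).
\]

Maher and Tiozzo \cite{MT} showed that non-elementary random walks escape linearly. Exponential error bounds were obtained in \cite{MT} for bounded steps, in \cite{Su,BMSS} under an exponential moment condition, and by Gou\"ezel \cite{G} with no moment condition. For proper spaces, Aoun and Sert \cite{AS} bounded the drift from below by spectral methods. For Fuchsian representations of a surface group, a lower bound proportional to $L(U)$ appears in \cite{AGG}. Recently Fujiwara and Tanaka \cite{FT} proved a uniform bound of this kind for weakly acylindrical actions. Our purpose is to give a simpler proof of their theorem.

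\subsection{Main results}

We write $U^n$ for the set of products of at most $n$ elements of $U$. The hypotheses on the action are defined in Section \ref{sec.action}.

\begin{thm}[Theorem \ref{thm.main}]\label{thm.intro}
Given $\delta,\Dc\ge0$, integers $N,q\ge1$, and $\theta_0\in(0,1]$, put
\begin{equation}\label{eq.constants}
M:=10^5N\lceil\Dc+1\rceil
\quad\text{and}\quad
\kappa:=\frac{\theta_0^M}{qM}.
\end{equation}
Suppose that $X$ is geodesic and $\delta$-hyperbolic, and that a set $U\subset\Isom(X)$ and a countably supported probability measure $\mu$ on $\Isom(X)$ satisfy the following.
\begin{itemize}
\item[(a)] $U$ is finite and symmetric, $1\in U$, and $L(U^N)\ge4000\delta+1$.
\item[(b)] The action of $\langle U\rangle$ is non-elementary and $\Dc$-weakly acylindrical.
\item[(c)] $\mu^{\ast q}(u)\ge\theta_0$ for every $u\in U$.
\end{itemize}
Then, for every $x\in X$ and all sufficiently large $n$,
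\[
\Prob\big(d(x,w_nx)\le\kappa L(U)n\big)\le e^{-\kappa n}.
\]
If $\mu$ has a finite first moment, then $\ell(\mu)\ge\kappa L(U)$.
\end{thm}

This contains the main theorem of Fujiwara and Tanaka \cite[Theorems 1.4 and 7.2]{FT}, including its explicit constant. They assume $L(U^N)\ge K_0\delta+1$ for an absolute constant $K_0>4000$, and they obtain the speed $\theta_0^{2M}L(U)/(16qM)$ for some $M=M(\delta,\Dc,N)$. The two consequences which they call Main theorems I and II are recovered in Corollaries \ref{cor.actions} and \ref{cor.subgroups}. Their applications to Hadamard manifolds, hyperbolic groups and mapping class groups come from verifying (a) and (b) in each setting, and we do not repeat those verifications.

\subsection{Key ideas in the proofs}

We keep the two-step plan of \cite{FT}: find a Schottky set $S$ in $U^M$, and show that it forces the walk to escape. Both steps are carried out differently.

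Schottky sets come from \cite{BMSS}. As in \cite{BMSS,G}, conditioning reduces the second step to the study of a word
\[
w=z_0s_1z_1\cdots s_nz_n,
\]
where the $z_i$ are arbitrary fixed isometries and the letters $s_i$ are uniform in $S$. The difficulty is that a single $z_i$ may undo all earlier progress. Gou\"ezel \cite[Section 4]{G} overcomes it by maintaining a set of pivotal times, defined through chain-shadows, and by comparing its size with an auxiliary random walk. The proof in \cite{FT} quotes the outcome of that analysis.

We look at the finished word instead of following it in time. Write $|a|=d(o,ao)$ for a basepoint $o$. All that we ask of $S$ is that
\[
|asb|\ge|a|+|b|+D
\]
for every $s\in S$, with one exception determined by $a$ and one determined by $b$. Cut $w$ at a letter where this inequality holds, and go on cutting the pieces for as long as possible. Each cut contributes $D$ to $|w|$. Each remaining letter is determined by the letters to its left or by those to its right, so words with few cuts are rare. A union bound gives
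\[
\E t^{|w|/D}\le\Big(t+\frac{2}{\sqrt{\#S}}\Big)^n\qquad(0<t\le1).
\]
This is Proposition \ref{prop.cut}, the main new ingredient. The division into left and right exceptions was suggested by Powers' averaging argument for operator norms \cite{P}; see \cite[Lemma 2.1]{BB} for a recent estimate of that type. Pivotal times also give exponential bounds at every speed below $\ell(\mu)$ \cite[Theorem 1.2]{G}, which we neither need nor reprove.

For the first step, \cite{FT} builds a free subgroup and estimates words in it by means of chains. We take a hyperbolic element $g$ and conjugate a power of it by sixteen short elements in distinct cosets of its elementary closure. Weak acylindricity then bounds the relevant Gromov products directly. Families of conjugates are a familiar tool in the study of growth; see for instance \cite[Section 3.3]{Ke}.

\bigskip

Sections \ref{sec.pre}--\ref{sec.action} contain elementary geometric lemmas. They are variants of known facts, and we include their proofs. Section \ref{sec.schottky} constructs $S$. Section \ref{sec.rw} contains the cutting argument and depends only on Definition \ref{def.schottky}. The theorem is deduced in Section \ref{sec.drift}.

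\section{Preliminaries}\label{sec.pre}

Whenever a basepoint $o\in X$ has been chosen, we write $|g|:=d(o,go)$ for $g\in\Isom(X)$. Thus $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$.

\subsection{$\delta$-hyperbolic spaces}

The {\bf Gromov product} $(x,y)_z:=\frac12(d(x,z)+d(y,z)-d(x,y))$ is $1$-Lipschitz in each of its three variables. From now on $X$ is geodesic and {\bf $\delta$-hyperbolic}, meaning that
\begin{equation}\label{eq.hyp}
(x,z)_w\ge\min\{(x,y)_w,(y,z)_w\}-\delta
\end{equation}
for all $x,y,z,w\in X$. In terms of distances, this reads
\begin{equation}\label{eq.four}
d(x,z)+d(y,w)\le\max\{d(x,y)+d(z,w),\ d(y,z)+d(x,w)\}+2\delta.
\end{equation}
If $p$ lies on a geodesic $[y,z]$, then applying \eqref{eq.four} to $d(x,p)+d(y,z)$ gives
\begin{equation}\label{eq.convex}
d(x,p)\le\max\{d(x,y)-d(y,p),\ d(x,z)-d(z,p)\}+2\delta.
\end{equation}

\begin{lemma}\label{lemma.three}
If $(x,y')_{x'}\le C$, $(x',y)_{y'}\le C$, and $d(x',y')>2C+\delta$, then
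\[
d(x,y)\ge d(x,x')+d(x',y')+d(y',y)-4C-2\delta.
\]
\end{lemma}

\begin{proof}
The first two assumptions give
\[
d(x,y')+d(x',y)\ge d(x,x')+d(y',y)+2d(x',y')-4C.
\]
By the third, this exceeds $d(x,x')+d(y',y)+2\delta$. Hence \eqref{eq.four} bounds the left-hand side by $d(x,y)+d(x',y')+2\delta$.
\end{proof}

\subsection{Translation lengths and quasi-axes}

The {\bf translation length} of an isometry $g$ is $\tr(g):=\lim_n d(x,g^nx)/n$. It is invariant under conjugation, it is at most $d(x,gx)$ for every $x$, and $\tr(g^n)=n\tr(g)$ for $n\ge1$. If $\tr(g)>0$, then $g$ is {\bf hyperbolic}. In that case $g$ has exactly two fixed points $g^\pm$ in the Gromov boundary, namely the limits of $g^{\pm n}x$.

We follow the conventions of \cite[Section 2.3]{FT} and put $\Delta:=1672\delta$. A {\bf quasi-axis} $A=\Ax(g)$ of a hyperbolic isometry $g$ is the image of a path $\R\to X$ with two properties: $g$ acts on it by a shift of the parameter, and each compact subpath is within Hausdorff distance $\Delta$ of every geodesic with the same endpoints. Such a path is proper, so the set $\pi_A(x)$ of points of $A$ nearest to $x$ is non-empty.

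\begin{lemma}\label{lemma.proj}
If $x\in X$, $x'\in\pi_A(x)$, and $y\in A$, then $(x,y)_{x'}\le\Delta+2\delta$.
\end{lemma}

\begin{proof}
Let $p\in[x',y]$ be at distance $t:=(x,y)_{x'}$ from $x'$. For this geodesic, both terms of the maximum in \eqref{eq.convex} equal $d(x,x')-t$. Since $d(p,A)\le\Delta$,
\[
d(x,x')\le d(x,p)+\Delta\le d(x,x')-t+2\delta+\Delta.\qedhere
\]
\end{proof}

\section{The joint minimal displacement}\label{sec.displacement}

We need a short word with large translation length. The next lemma is a weak form of the Bochi-type inequality of Breuillard and Fujiwara \cite[Theorem 1.4]{BF}, which \cite{FT} quotes for this purpose. We prove it to keep the argument self-contained and the constants numerical. Inequalities \eqref{eq.square} and \eqref{eq.ultra} are due to Oreg\'on-Reyes \cite[Theorems 1.1 and 1.2]{O}, and for the first we repeat the proof given there, which follows \cite{CDP}.

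\begin{lemma}\label{lemma.bochi}
Let $V\subset\Isom(X)$ be finite and symmetric with $1\in V$, and put $T:=\max_{g\in V^3}\tr(g)$. Then $L(V)\le2T+24\delta$. In particular, if $L(V)\ge72\delta$, then some $g\in V^9$ has $\tr(g)\ge L(V)$.
\end{lemma}

\begin{proof}
Choose any basepoint $o$ and abbreviate $(go,ho)_o$ to $(g,h)$. First, every isometry $g$ satisfies
\begin{equation}\label{eq.square}
|g^2|\le|g|+\tr(g)+2\delta,
\quad\text{that is,}\quad
(g,g^{-1})\ge\tfrac12(|g|-\tr(g))-\delta.
\end{equation}
Indeed, suppose that $c:=|g^2|-|g|-2\delta$ is positive. Applying \eqref{eq.four} to $d(o,g^2o)+d(go,g^{n+1}o)$ gives $|g^n|+c\le\max\{|g^{n-1}|,|g^{n+1}|\}$. By induction $|g^{n+1}|\ge|g^n|+c$ for all $n\ge1$, so $\tr(g)\ge c$.

Next, if $a$, $b$ and $ab$ belong to $V^3$, then
\begin{equation}\label{eq.ultra}
|ab|\le\max\{|a|,|b|\}+T+10\delta.
\end{equation}
To see this we may assume $|ab|\ge\max\{|a|,|b|\}$, so that $(a,ab)\ge|a|/2$ and $((ab)^{-1},b^{-1})\ge|b|/2$. Together with \eqref{eq.square}, this shows that consecutive terms of
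\[
a^{-1},\quad a,\quad ab,\quad(ab)^{-1},\quad b^{-1},\quad b
\]
have Gromov product at least $\frac12(\min\{|a|,|b|\}-T)-\delta$. Four applications of \eqref{eq.hyp} give $(a^{-1},b)\ge\frac12(\min\{|a|,|b|\}-T)-5\delta$, which is \eqref{eq.ultra}.

Finally, take $a\in V$ with $|a|$ maximal. By \eqref{eq.ultra}, every $g\in V^3$ has $|g|\le|a|+2T+20\delta$. Let $p$ be the midpoint of $[o,ao]$. For $v\in V$, applying \eqref{eq.convex} to $[o,ao]$ and then to its image under $v$ yields
\[
d(p,vp)\le\max\{|v|,|va|,|a^{-1}v|,|a^{-1}va|\}-|a|+4\delta\le2T+24\delta.
\]
This proves the first assertion. If $L(V)\ge72\delta$, then $T\ge L(V)/3$, and we take for $g$ the cube of an element of $V^3$ realizing $T$.
\end{proof}

\section{Weakly acylindrical actions}\label{sec.action}

The action of a group $G<\Isom(X)$ is {\bf non-elementary} if two hyperbolic elements of $G$ have disjoint pairs of fixed points at infinity. The {\bf elementary closure} $E(g)$ of a hyperbolic element $g\in G$ is the subgroup of those $h\in G$ for which $h\Ax(g)$ is at finite Hausdorff distance from $\Ax(g)$.

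The following notion is due to Delzant. We use the formulation of \cite[Definition 4.1]{FT}, in which each hyperbolic element comes with a chosen quasi-axis.

\begin{definition}
The action of $G$ is {\bf $\Dc$-weakly acylindrical} if
\[
\diam\pi_{\Ax(g)}(h\Ax(g))\le\Dc(1+\tr(g))
\]
whenever $g\in G$ is hyperbolic and $h\in G\setminus E(g)$.
\end{definition}

Each of the two hypotheses on the action enters through one lemma.

\begin{lemma}\label{lemma.cosets}
Suppose that $G$ is non-elementary and is generated by a finite symmetric set $V\ni1$. If $g\in G$ is hyperbolic, then $V^j$ meets at least $j+1$ left cosets of $E(g)$ for every $j\ge0$.
\end{lemma}

\begin{proof}
The group $E(g)$ preserves $\{g^+,g^-\}$. If it had finite index, every hyperbolic element of $G$ would have a positive power fixing $g^+$ and $g^-$, and hence would have the same fixed points as $g$. So the index is infinite. It follows that the sets $V^jE(g)$ increase strictly with $j$, because $V^{j+1}E(g)=V^jE(g)$ would force $V^jE(g)=G$.
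\end{proof}

\begin{lemma}\label{lemma.overlap}
Suppose that the action of $G$ is $\Dc$-weakly acylindrical. Let $g\in G$ be hyperbolic, $o\in A:=\Ax(g)$, and $h\in G\setminus E(g)$. Then, for all $x\in A$ and $y\in hA$,
\[
(x,y)_o\le2|h|+\Dc(1+\tr(g))+\Delta+2\delta.
\]
\end{lemma}

\begin{proof}
Take $o'\in\pi_A(ho)$ and $y'\in\pi_A(y)$. Since $d(ho,o')\le|h|$, we have $d(o,o')\le2|h|$. Weak acylindricity gives $d(o',y')\le\Dc(1+\tr(g))$, and Lemma \ref{lemma.proj} gives $(x,y)_{y'}\le\Delta+2\delta$. Now use $(x,y)_o\le(x,y)_{y'}+d(o,y')$.
\end{proof}

\section{Schottky sets}\label{sec.schottky}

\subsection{A definition and a criterion}

We use a variant of the notion in \cite{BMSS,G} which records the side that each exception comes from.

\begin{definition}\label{def.schottky}
Let $o\in X$ and $D>0$. A finite set $S\subset\Isom(X)$ is {\bf $D$-Schottky} at $o$ if there are maps $\sigma_-,\sigma_+:\Isom(X)\to S$ such that
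\[
|asb|\ge|a|+|b|+D
\]
for all $a,b\in\Isom(X)$ and all $s\in S\setminus\{\sigma_-(a),\sigma_+(b)\}$.
\end{definition}

The criterion below is the usual ping-pong argument; compare \cite[Proposition 3.12]{G} and \cite[Lemma 4.1]{AGG}.

\begin{lemma}\label{lemma.criterion}
Let $C\ge0$ and $D>0$. Suppose that a non-empty finite set $S\subset\Isom(X)$ satisfies $|s|\ge4C+6\delta+D$ for all $s\in S$, and that
\[
(so,s'o)_o\le C\quad\text{and}\quad(s^{-1}o,s'^{-1}o)_o\le C
\]
for all distinct $s,s'\in S$. Then $S$ is $D$-Schottky at $o$.
\end{lemma}

\begin{proof}
By \eqref{eq.hyp}, for each $a$ at most one $s\in S$ has $(a^{-1}o,so)_o>C+\delta$. Call it $\sigma_-(a)$. Likewise, for each $b$ at most one $s\in S$ has $(s^{-1}o,bo)_o>C+\delta$. Call it $\sigma_+(b)$. When there is no such element, choose the value arbitrarily. For $s\notin\{\sigma_-(a),\sigma_+(b)\}$, Lemma \ref{lemma.three} applies to the points $a^{-1}o$, $o$, $so$, $sbo$ with the constant $C+\delta$. It gives $|asb|\ge|a|+|s|+|b|-4C-6\delta$.
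\end{proof}

\subsection{Construction from conjugates}

\begin{prop}\label{prop.schottky}
Suppose that $U$ satisfies (a) and (b) of Theorem \ref{thm.intro}, and let $M$ be as in \eqref{eq.constants}. Then $U^M$ contains a set $S$ of $16$ elements which is $L(U^N)$-Schottky at some point $o\in X$.
\end{prop}

\begin{proof}
Put $V:=U^N$ and $\Lambda:=L(V)\ge4000\delta+1$. Choose $p\in X$ with $d(p,vp)\le2\Lambda$ for all $v\in V$. Lemma \ref{lemma.bochi} provides $g\in V^9$ with
\[
\Lambda\le\tr(g)\le d(p,gp)\le18\Lambda.
\]

We first choose the basepoint. Let $A:=\Ax(g)$ and $o\in\pi_A(p)$, so that $go\in\pi_A(gp)$. By Lemma \ref{lemma.proj}, both $(p,go)_o$ and $(o,gp)_{go}$ are at most $1674\delta$. Moreover $d(o,go)\ge\Lambda>3349\delta$. Lemma \ref{lemma.three} therefore gives
\[
18\Lambda\ge d(p,gp)\ge2d(p,o)+\Lambda-6698\delta\ge2d(p,o)-\Lambda.
\]
Hence $|v|\le2\Lambda+2d(p,o)\le21\Lambda$ for all $v\in V$.

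By Lemma \ref{lemma.cosets}, there are $a_1,\dots,a_{16}\in V^{15}$ in distinct left cosets of $E(g)$ in $\langle U\rangle$. They satisfy $|a_i|\le R:=315\Lambda$. Define
\[
r:=10^4\lceil\Dc+1\rceil,\qquad s_i:=a_ig^ra_i^{-1},\qquad S:=\{s_1,\dots,s_{16}\}.
\]
Then $S\subset V^{9r+30}\subset V^{10r}=U^M$.

Let $i\ne j$ and $\e=\pm1$. The points $s_i^\e o$, $s_j^\e o$, $o$ are within $R$ of $a_ig^{\e r}o$, $a_jg^{\e r}o$, $a_io$, respectively. The element $h:=a_i^{-1}a_j$ lies outside $E(g)$, and $|h|\le2R$. Translating by $a_i^{-1}$ and using Lemma \ref{lemma.overlap}, we find
\begin{align*}
(s_i^\e o,s_j^\e o)_o
&\le(g^{\e r}o,hg^{\e r}o)_o+3R\\
&\le7R+\Dc(1+18\Lambda)+1674\delta\le(2206+19\Dc)\Lambda=:C.
\end{align*}
On the other hand,
\[
|s_i|\ge\tr(s_i)\ge r\Lambda\ge(8826+76\Dc)\Lambda\ge4C+6\delta+\Lambda.
\]
In particular $(s_io,s_io)_o=|s_i|>C$, so the $s_i$ are distinct. Lemma \ref{lemma.criterion} with $D=\Lambda$ finishes the proof.
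\end{proof}

\section{Random walks with Schottky steps}\label{sec.rw}

In this section $S$ is a $D$-Schottky set at $o$, with maps $\sigma_\pm$ as in Definition \ref{def.schottky}, and $\mu_S$ is the uniform measure on $S$. Hyperbolicity plays no further role.

\subsection{Cutting a word}

\begin{prop}\label{prop.cut}
Let $k:=\#S$ and $n\ge0$. Fix $z_0,\dots,z_n\in\Isom(X)$, and let $s_1,\dots,s_n$ be independent with law $\mu_S$. Then $w:=z_0s_1z_1\cdots s_nz_n$ satisfies
\[
\E t^{|w|/D}\le\Big(t+\frac2{\sqrt k}\Big)^n\quad\text{for every $t\in(0,1]$}.
\]
\end{prop}

\begin{proof}
For $0\le i<j\le n+1$, let
\[
w(i,j):=z_is_{i+1}z_{i+1}\cdots s_{j-1}z_{j-1}
\]
be the part of the word strictly between the positions $i$ and $j$. Thus $w(i,i+1)=z_i$ and $w(0,n+1)=w$. Call $J=\{j_1<\dots<j_m\}\subset\{1,\dots,n\}$ a {\bf cut set} if, with $j_0:=0$ and $j_{m+1}:=n+1$,
\[
|w|\ge mD+\sum_{i=0}^m|w(j_i,j_{i+1})|.
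\]
The empty set is a cut set. So every outcome $(s_1,\dots,s_n)$ has a cut set $J$ which is maximal for inclusion, and $|w|\ge D\,\#J$.

For $j\in\{1,\dots,n\}\setminus J$, let $j^-<j<j^+$ be the neighbors of $j$ in $J\cup\{0,n+1\}$. We have $w(j^-,j^+)=w(j^-,j)\,s_j\,w(j,j^+)$. Since $J\cup\{j\}$ is not a cut set,
\[
|w(j^-,j^+)|<|w(j^-,j)|+|w(j,j^+)|+D.
\]
Hence $s_j$ is one of the two exceptions in Definition \ref{def.schottky}. We can therefore complete $J$ to a partition $\{1,\dots,n\}=J\sqcup I_-\sqcup I_+$, with empty parts allowed, such that
\begin{align}
s_j&=\sigma_-(w(j^-,j))\quad\text{for all $j\in I_-$},\label{eq.left}\\
s_j&=\sigma_+(w(j,j^+))\quad\text{for all $j\in I_+$}.\label{eq.right}
\end{align}

Now fix an arbitrary, non-random partition $(J,I_-,I_+)$. It determines the indices $j^\pm$. Let $\Omega(J,I_-,I_+)$ be the event that \eqref{eq.left} and \eqref{eq.right} hold. In \eqref{eq.left}, each $s_j$ with $j\in I_-$ is prescribed by $s_1,\dots,s_{j-1}$. Revealing the letters from left to right, we see that \eqref{eq.left} has probability $k^{-\#I_-}$. Revealing them from right to left, we see that \eqref{eq.right} has probability $k^{-\#I_+}$. Consequently
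\[
\Prob\big(\Omega(J,I_-,I_+)\big)\le\min\{k^{-\#I_-},k^{-\#I_+}\}\le k^{-\#I_-/2}\,k^{-\#I_+/2}.
\]

We have shown that every outcome lies in some $\Omega(J,I_-,I_+)$ with $t^{|w|/D}\le t^{\#J}$. Summing over all partitions gives
\[
\E t^{|w|/D}\le\sum_{(J,I_-,I_+)}t^{\#J}\,k^{-\#I_-/2}\,k^{-\#I_+/2}=\Big(t+\frac2{\sqrt k}\Big)^n.\qedhere
\]
\end{proof}

\begin{remark}
The model case is a free group acting on its Cayley tree, with $S$ a free basis together with its inverses and $D=1$. There $\sigma_-(a)$ cancels the last letter of $a$, and $\sigma_+(b)$ cancels the first letter of $b$. Letting $t\to0$ in the argument above gives $\Prob(w=1)\le(2/\sqrt k)^n$. Kesten's spectral radius for the simple random walk is $2\sqrt{k-1}/k$ \cite{K}, so for large $k$ the union bound loses very little.
\end{remark}

\subsection{Exponential decay}

We pass from words to random walks by splitting a convolution power, as in \cite{BMSS,G}.

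\begin{prop}\label{prop.walk}
Suppose that $\#S=16$. Let $Q\ge1$ be an integer, let $\theta>0$, and let $\mu$ be a countably supported probability measure on $\Isom(X)$ with $\mu^{\ast Q}(s)\ge\theta$ for all $s\in S$. Then, for every $n\ge0$,
\[
\E4^{-|w_n|/D}\le(1-4\theta)^{\lfloor n/Q\rfloor}\le e^{1/4-4\theta n/Q}.
\]
\end{prop}

\begin{proof}
We have $16\theta\le1$ and $\mu^{\ast Q}=16\theta\mu_S+(1-16\theta)\mu'$ for some probability measure $\mu'$. Put $m:=\lfloor n/Q\rfloor$. Then $w_n$ has the law of a product $\gamma_1\cdots\gamma_m\gamma$ of independent factors, where $\gamma$ has law $\mu^{\ast(n-mQ)}$ and each $\gamma_i$ is drawn after tossing a coin: from $\mu_S$ with probability $16\theta$, and from $\mu'$ otherwise. Let $B$ be the number of factors drawn from $\mu_S$.

Condition on the coins, on the factors drawn from $\mu'$, and on $\gamma$. What remains is a word as in Proposition \ref{prop.cut} with $B$ random letters. Taking $t=1/4$ and $k=16$, and then averaging over the binomial variable $B$, we obtain
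\[
\E4^{-|w_n|/D}\le\E(3/4)^B=(1-4\theta)^m.
\]
The second inequality holds because $m\ge n/Q-1$ and $4\theta\le1/4$.
\end{proof}

\section{Main results: Uniform bounds for the drift}\label{sec.drift}

\subsection{Main theorem}

Since $L(U^N)\ge L(U)$, the following statement implies Theorem \ref{thm.intro}.

\begin{thm}\label{thm.main}
Assume (a), (b) and (c) of Theorem \ref{thm.intro}. Let $\kappa$ be as in \eqref{eq.constants}, and put $\Lambda:=L(U^N)$. There is a point $o\in X$ such that, for every $x\in X$,
\[
\Prob\big(d(x,w_nx)\le\kappa\Lambda n\big)\le e^{-\kappa n}
\quad\text{whenever}\quad
n\ge\frac2\kappa\max\Big\{1,\frac{d(x,o)}\Lambda\Big\}.
\]
If $\mu$ has a finite first moment, then $\ell(\mu)\ge\kappa\Lambda$.
\end{thm}

\begin{proof}
Take $S$ and $o$ from Proposition \ref{prop.schottky}. As $1\in U$, each $s\in S$ is a product of exactly $M$ elements of $U$, so $\mu^{\ast qM}(s)\ge\theta_0^M$. Proposition \ref{prop.walk}, with $D=\Lambda$, $Q=qM$ and $\theta=\theta_0^M$, gives
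\[
\E4^{-|w_n|/\Lambda}\le e^{1/4-4\kappa n}.
\]
For $n$ in the stated range, $|w_n|\le d(x,w_nx)+2d(x,o)\le d(x,w_nx)+\kappa\Lambda n$. By Markov's inequality,
\[
\Prob\big(d(x,w_nx)\le\kappa\Lambda n\big)
\le\Prob\big(|w_n|\le2\kappa\Lambda n\big)
\le16^{\kappa n}e^{1/4-4\kappa n}\le e^{-\kappa n},
\]
where the last step uses $\log16<2.8$ and $\kappa n\ge2$. In particular $\E d(x,w_nx)\ge(1-e^{-\kappa n})\kappa\Lambda n$, and the bound on the drift follows.
\end{proof}

\subsection{Varying the action or the subgroup}

We finish by deducing \cite[Theorems 7.5 and 7.7]{FT}. As in that paper, we pass to the lazy measure $\widetilde\mu$, the average of $\mu$ and the point mass at the identity. At time $n$ the $\widetilde\mu$-random walk has the law of $w_B$, where $B$ is an independent binomial variable with parameters $(n,1/2)$. Therefore $\ell(\mu)=2\ell(\widetilde\mu)$.

\begin{cor}\label{cor.actions}
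Let $\Gamma$ be a group with a finite symmetric generating set $\Sigma\ni1$. Let $\nu$ be a probability measure on $\Gamma$ with finite first moment whose support generates $\Gamma$ as a semigroup. There is $c=c(\Dc,N,\Gamma,\Sigma,\nu)>0$ such that
\[
\ell(\rho_\ast\nu)\ge c\,L(\rho(\Sigma))
\]
for every non-elementary, $\Dc$-weakly acylindrical action $\rho:\Gamma\to\Isom(X)$ with $L(\rho(\Sigma)^N)\ge4000\delta+1$.
\end{cor}

\begin{proof}
The supports of the measures $\widetilde\nu^{\ast q}$ increase to $\Gamma$, so $\theta_0:=\min_{s\in\Sigma}\widetilde\nu^{\ast q}(s)$ is positive for some $q$. Neither $q$ nor $\theta_0$ depends on $\rho$. Apply Theorem \ref{thm.intro} to $\rho(\Sigma)$ and $\rho_\ast\widetilde\nu$.
\end{proof}

\begin{cor}\label{cor.subgroups}
Let $U\subset\Isom(X)$ be a symmetric set of $m$ elements which satisfies (b) and $L(U^N)\ge4000\delta+1$. With $M$ as in \eqref{eq.constants}, the uniform measure $\mu_U$ satisfies
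\[
\ell(\mu_U)\ge\frac{2}{M(2m)^M}\,L(U).
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm.intro} to $U\cup\{1\}$ and $\widetilde\mu_U$, with $q=1$ and $\theta_0=1/(2m)$.
\end{proof}

\end{document}
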